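\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{bem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\allowdisplaybreaks

\title[Stable multi-hump and dipole-mode solitons]{Stable multi-hump and dipole-mode solitons of saturated nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the saturated nonlinear Schr\"odinger system
$$
i\partial_t\Psi+\Delta\Psi+\frac{|\Psi|^2}{1+s|\Psi|^2}\Psi=0,\qquad \Psi:\R\times\R^n\to\C^N,
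$$
has nonlinearly stable families of solitary waves with sign-changing components. They minimize the energy at a prescribed Gram matrix. The result holds in every dimension and for every number of components at high power, and on the line for two components with arbitrary powers. In particular, we obtain orbitally stable dipole-mode solitons and stable beams with any number of humps. As the power grows, the solitons converge to the Dirichlet eigenfunctions of a set minimizing a weighted sum of eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence and the nonlinear stability of solitary waves of
\begin{equation}\label{NLS}
i\partial_t\Psi+\Delta\Psi+\frac{|\Psi|^2}{1+s|\Psi|^2}\Psi=0,\qquad \Psi=(\psi_1,\dots,\psi_N):\R\times\R^n\to\C^N,
\end{equation}
the standard model for $N$ mutually incoherent beams in a photorefractive crystal. The substitution $\Psi\mapsto\sqrt s\,\Psi(st,\sqrt s\,x)$ removes the parameter $s>0$, so we take $s=1$. Solitary waves $\psi_j=e^{i\lambda_jt}u_j$ correspond to solutions $U=(u_1,\dots,u_N)$ of
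\begin{equation}\label{stat}
-\Delta u_j+\lambda_ju_j=\frac{|U|^2}{1+|U|^2}\,u_j\quad\text{in }\R^n,\qquad j=1,\dots,N.
\end{equation}
For $N=2$ this is the case $\alpha=\beta=1$ of the system studied by Maia, Montefusco, Pellacci \cite{MMP} and by Mandel \cite{Man}. Mandel proved that for $\lambda_1\ne\lambda_2$ every solution of least action has a vanishing component. For $n\le3$ he also found infinitely many branches of radial solutions whose second component changes sign. There are no positive solutions when $\lambda_1\neq\lambda_2$ \cite[Proposition 7]{Man}, so a soliton with two different frequencies must have nodes.

\medskip

The physical question behind this theory is whether such solitons can be stable. Multi-hump solitons were observed by Mitchell, Segev, Christodoulides \cite{MSC}. Ostrovskaya, Kivshar, Skryabin, Firth \cite{OKSF} found numerically that for $n=1$, $N=2$ the two-hump solitons are linearly stable in a large parameter region, whereas the three-hump solitons are unstable. In the plane, solitons with a positive and an odd component, called dipole-mode solitons, were predicted to be stable in \cite{GPOK} and observed in \cite{Kro}. Yang and Pelinovsky \cite{YP,PY} established spectral stability near the bifurcation from scalar solitons, using perturbation theory and in part numerical input. Nonlinear stability is known for related waves of the integrable one-dimensional cubic system \cite{LPS,LS}. For \eqref{NLS} we are not aware of any nonlinear stability result for a soliton with nodes.

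\medskip

The obstacle is that these solitons are saddle points of the energy
$$
E(U):=\int_{\R^n}|\nabla U|^2+\ln(1+|U|^2)
$$
when the powers $\|u_j\|_2^2$ are fixed. However, \eqref{NLS} conserves the whole Gram matrix
$$
\Gamma(U):=\Big(\int_{\R^n}u_j\bar u_k\Big)_{j,k}.
$$
Indeed, the nonlinearity is globally Lipschitz, so the Cauchy problem has a unique solution $\Psi\in C(\R;H^1)$ and $E$ is conserved (see \cite[Theorem 3.3.1]{Caz}, whose proof applies to systems). The matrix $\Gamma$ is conserved because all $\psi_j$ solve the same linear Schr\"odinger equation with a real potential. For a Hermitian matrix $G\ge0$ we therefore set
$$
c(G):=\inf\{E(U):U\in H^1,\ \Gamma(U)=G\}.
$$
We identify $m=(m_1,\dots,m_N)$ with $\diag(m)$ and write $\cG(m)$ for the set of minimizers of $c(m)$. A set $\mathcal O\subset H^1$ is called \emph{stable} if for every $\eps>0$ there is $\delta>0$ such that all solutions starting within $H^1$-distance $\delta$ of $\mathcal O$ remain within distance $\eps$ of $\mathcal O$ for all times. No symmetry or orthogonality is required of the perturbation. Our main result is the following.

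\begin{thm}\label{T1}
Let $n,N\in\N$. There are numbers $M_{n,N}$ and $M_n$, the latter independent of $N$, with the following property. Let $m_1\ge\dots\ge m_N>0$ satisfy one of the conditions
\begin{itemize}
\item[(a)] $n=1$ and $N=2$,
\item[(b)] $m_1\ge M_{n,N}$,
\item[(c)] $m_N\ge M_n$ and $m_1\le m_N^{(n+3)/(n+2)}$.
\end{itemize}
Then the following holds:
\begin{itemize}
\item[(i)] $\cG(m)$ is nonempty, compact modulo translations, and stable.
\item[(ii)] Up to a constant unitary matrix commuting with $\diag(m)$, every element of $\cG(m)$ is a real solution $U$ of \eqref{stat} with $\lambda_1>\lambda_2\ge\dots\ge\lambda_N>0$. The numbers $-\lambda_j$ are the $N$ lowest eigenvalues of $-\Delta-|U|^2/(1+|U|^2)$. In particular $u_1>0$, all other components change sign, and for $n=1$ the function $u_j$ has exactly $j-1$ zeros.
\end{itemize}
\end{thm}

For $n\ge2$ a lower bound on the power is necessary, since for small powers the Gagliardo--Nirenberg inequality gives $E(U)>\tr\Gamma(U)\ge c(\Gamma(U))$. In case (a) saturation is essential: the cubic problem has no minimizer when $m_1=m_2$ \cite{FGL}. Since minimizers are essentially real, vortex-mode solitons are never minimizers, which agrees with their observed decay into dipoles \cite{GPOK}.

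\medskip

The closest mathematical work is that of Gontier, Lewin, Nazar \cite{GLN} and Frank, Gontier, Lewin \cite{FGL} on orthonormal functions with the nonlinearity $|U|^{2p-2}U$; see \cite{CGLW} for recent one-dimensional results at and near $p=2$. From \cite{GLN,FGL} we take the general framework: binding inequalities, duality with potentials, and the identification of minimizers with the lowest eigenfunctions. Binding is proved in \cite{GLN} by comparing exponential tails, which requires $p<2$ and comparable decay rates. Our nonlinearity is cubic at small amplitudes and our powers may be very different, so other arguments are needed. At high power we let two solitons overlap and average over their relative positions with an exponential weight. On the line we use a Darboux transformation to determine the sign of the interaction.

\medskip

Theorem \ref{T1} concerns the set of all minimizers. The next result gives the stability of single solitons. For $N=2$ the \emph{orbit} of $(u,v)$ consists of the functions $(e^{i\theta_1}u,e^{i\theta_2}v)(Ox+z)$ with $\theta_j\in\R$, $O\in O(n)$, $z\in\R^n$. Writing $x=(x_1,x')$, we call a real solution $(u,v)$ of \eqref{stat} a \emph{dipole} if $u$ and $x_1v$ depend only on $|x_1|$ and $|x'|$, $u>0$, and $x_1v>0$ for $x_1\neq0$.

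\begin{thm}\label{T2}
Let $N=2$.
\begin{itemize}
\item[(i)] Let $n=1$ and $m_1>0$, or let $n\ge2$ and $m_1$ be sufficiently large. Then for all sufficiently small $m_2>0$ the set $\cG(m)$ is a nonempty finite union of orbits of dipoles, and each of these orbits is stable.
\item[(ii)] Let $n=1$. For almost all $m_1>m_2>0$ the set $\cG(m)$ is a finite union of orbits, and each of them is stable.
\end{itemize}
\end{thm}

\begin{bem}
The dipoles in (i) lie on branches bifurcating from scalar solitons, as computed in \cite{OKSF,YP}. The size of $m_1$ is only used to verify the spectral condition (H) in section \ref{S3}.
\end{bem}

Finally we describe the solitons at high power. For a measurable set $\Omega$ of finite measure, let $\Lambda_j(\Omega)$ be the eigenvalues of $-\Delta$ on $H^1_0(\Omega):=\{u\in H^1(\R^n):u=0\text{ a.e. outside }\Omega\}$. For large $M$ define $\tau>e$ and $R>0$ by
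$$
R^2=\frac{\tau}{\ln\tau},\qquad M=\tau R^n.
$$

\begin{thm}\label{T3}
Let $\theta_1\ge\dots\ge\theta_N>0$ and $U_M\in\cG(M\theta)$ with $M\to\infty$. Up to a subsequence, translations and a constant unitary matrix,
$$
\tau^{-1/2}U_M(R\,\cdot)\to(\sqrt{\theta_1}\varphi_1,\dots,\sqrt{\theta_N}\varphi_N)\qquad\text{in }H^1.
$$
Here $\varphi_1,\dots,\varphi_N$ are orthonormal eigenfunctions for $\Lambda_1(\Omega),\dots,\Lambda_N(\Omega)$, and $\Omega$ minimizes $\sum_j\theta_j\Lambda_j(\Omega)+|\Omega|$ among all sets of finite measure.
\end{thm}

We refer to \cite{MTV,KL} for the regularity theory of such optimal sets, which we will not need.

\begin{cor}\label{C1}
\begin{itemize}
\item[(i)] Let $n=1$, $N\in\N$ and $m=(M,\dots,M)$ with $M$ large. For every solution of \eqref{NLS} starting close enough to $\cG(m)$, the intensity $|\Psi(t,\cdot)|^2$ has at least $N$ local maxima at every time $t$.
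\item[(ii)] Let $n\ge2$, $N=2$ and $\theta_1\ge\theta_2>0$. For large $M$, no element of $\cG(M\theta)$ has a radially symmetric intensity.
\end{itemize}
\end{cor}

Open problems are listed in section \ref{S5}. We close with some notation. We write $|m|=\sum_jm_j$, $\|G\|_1$ for the trace norm, and $G\oplus G'$ for the block diagonal matrix. By unitary invariance $c(G)$ depends only on the nonzero eigenvalues of $G$. In particular $c(t)$, $t>0$, is the scalar level, and we put $\bar c(t):=c(t)/t$. A sequence $(U_k)$ is \emph{minimizing} for $G$ if $\Gamma(U_k)\to G$ and $E(U_k)\to c(G)$. We say that \emph{compactness holds} for $G$ if every such sequence has a subsequence which converges in $H^1$ after translations.

\section{Proof of Theorem \ref{T1}}\label{S2}

We begin with a dual description of $c$. With $\Phi(W):=W-1-\ln W$ we have
\begin{equation}\label{Leg}
\ln(1+\rho)=\min_{0<W\le1}\big(W\rho+\Phi(W)\big)\qquad(\rho\ge0),
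\end{equation}
and the minimum is attained only at $W=1/(1+\rho)$. A \emph{potential} is a measurable function $0<W\le1$ with $\int\Phi(W)<\infty$. Since $1-W\in L^2\cap L^\infty$, the operator $H_W:=-\Delta+W$ has essential spectrum $[1,\infty)$. Let $\mu_1(W)\le\mu_2(W)\le\dots\le1$ be its min-max values and $\mu_0(W):=0$. With $W_U:=1/(1+|U|^2)$, system \eqref{stat} reads $H_{W_U}u_j=(1-\lambda_j)u_j$.

Let $g_1\ge g_2\ge\dots$ be the eigenvalues of $G\ge0$, continued by zeros. We set
$$
T_j(G):=\sum_{i\ge j}g_i=\min_P\tr\big((I-P)G\big),\qquad d(G,G'):=\max_j\big(T_j(G)-T_j(G')\big)_+,
$$
where $P$ runs over the orthogonal projections of rank less than $j$. Each $T_j$ is concave, and $d$ satisfies the triangle inequality. For matrices of the same size,
\begin{equation}\label{dprop}
d(G,G')\le\|G-G'\|_1,\qquad d(G+G',G\oplus G')=0.
\end{equation}
To see the second statement, take an optimal projection for $G\oplus G'$ of the form $P\oplus P'$, and test $G+G'$ with the projection onto the sum of the ranges of $P$ and $P'$. Finally put
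$$
J(G,W):=\sum_jg_j\mu_j(W)+\int\Phi(W)=\sum_j\big(\mu_j(W)-\mu_{j-1}(W)\big)T_j(G)+\int\Phi(W).
$$

\begin{prop}\label{Pdual}
\begin{itemize}
\item[(i)] $c(G)=\inf_WJ(G,W)$.
\item[(ii)] $c$ is concave and $c(G)\le c(G')+d(G,G')$. In particular $c$ is continuous, $c(G)\le\tr G$, and $\bar c$ is nonincreasing.
\item[(iii)] $c(G+G')\le c(G\oplus G')\le c(G)+c(G')$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{Leg}, $E(U)$ is the minimum over $W$ of $\sum_j\skp{u_j}{H_Wu_j}+\int\Phi(W)$. We may assume that $G$ is diagonal, so that $u_j=\sqrt{g_j}\varphi_j$ with orthonormal $\varphi_j$. Then
\begin{equation}\label{Fan}
\sum_j\skp{u_j}{H_Wu_j}=\sum_k(g_k-g_{k+1})\sum_{j\le k}\skp{\varphi_j}{H_W\varphi_j}\ge\sum_jg_j\mu_j(W)
\end{equation}
by Ky Fan's minimum principle. Eigenfunctions and Weyl sequences show that this bound is sharp. Exchanging the infima gives (i).

Part (ii) follows from the second formula for $J$, and the first inequality in (iii) follows from (ii) and \eqref{dprop}. For the last inequality, note that $c(G)$ can be approached by compactly supported functions with Gram matrix $G$: cut off, and multiply by a matrix close to the identity. Two such functions can be translated so that their supports are disjoint.
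\end{proof}

\begin{prop}\label{Pstruct}
Let $m_1\ge\dots\ge m_N>0$, $U\in\cG(m)$, $W=W_U$ and $\mu_j=\mu_j(W)$. Then $c(m)=J(m,W)$ and $\mu_N<\mu_{N+1}$. After multiplication by a unitary matrix commuting with $\diag(m)$, the function $U$ is real, $u_1>0$ and $H_Wu_j=\mu_ju_j$. Moreover $u_j=O(e^{-\kappa|x|})$ whenever $\kappa^2<1-\mu_j$, and
\begin{equation}\label{drop}
|U|^2\le m_1\mu_N^{n/2},\qquad E(u_1,\dots,u_{N-1})<E(U)-\mu_Nm_N.
\end{equation}
\end{prop}

\begin{proof}
We have $c(m)=\sum_j\skp{u_j}{H_Wu_j}+\int\Phi(W)\ge J(m,W)\ge c(m)$, so equality holds in \eqref{Fan}. Put $m_{N+1}=0$. Whenever $m_k>m_{k+1}$, the span of $u_1,\dots,u_k$ minimizes the trace of $H_W$ among $k$-dimensional spaces. It is therefore invariant, with eigenvalues $\mu_1,\dots,\mu_k$. Diagonalizing within each block of equal powers gives $H_Wu_j=\mu_ju_j$.

The second inequality in \eqref{drop} follows from \eqref{Leg}, because $W$ is not the optimal potential for $(u_1,\dots,u_{N-1})$. Since $c(m)\le E(u_1,\dots,u_{N-1})+m_N$ by Proposition \ref{Pdual}, it implies $\mu_N<1$. Smoothness and exponential decay are now standard. With $\varphi_j=u_j/\sqrt{m_j}$, the heat kernel bound gives
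$$
\sum_{j\le N}|\varphi_j(x)|^2\le e^{t\mu_N}e^{-tH_W}(x,x)\le e^{t\mu_N}(4\pi t)^{-n/2}.
$$
The choice $t=1/\mu_N$ yields the first inequality in \eqref{drop}.

Suppose that $m_k>m_{k+1}$ and $\mu_k=\mu_{k+1}$. If $k=N$, let $\varphi_{N+1}$ be a further normalized eigenfunction for $\mu_N$, orthogonal to the others. A unitary mixing of $\varphi_k$ and $\varphi_{k+1}$ changes neither the Gram matrix nor the left side of \eqref{Fan}. By minimality and the uniqueness in \eqref{Leg}, it cannot change $|U|$. Since $m_k\neq m_{k+1}$, this means $|a\varphi_k+b\varphi_{k+1}|=|\varphi_k|$ for all unit vectors $(a,b)\in\C^2$, which is impossible at a point where $\varphi_k\ne0$. Hence $\mu_k<\mu_{k+1}$. So each block spans a sum of full eigenspaces, and these have real bases.
\end{proof}

\begin{prop}\label{Psplit}
Let $c(G)<\tr G$ and let $(U_k)$ be minimizing for $G$. After translations, a subsequence converges weakly to some $U\neq0$. With $G_a:=\Gamma(U)$, the function $U$ is a minimizer for $c(G_a)$, the sequence $U_k-U$ is minimizing for $G-G_a$, and
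$$
c(G)=c(G_a)+c(G-G_a).
$$
If $G_a=G$, the convergence is strong in $H^1$.
\end{prop}

\begin{proof}
From $\rho-\ln(1+\rho)\le\rho^{1+1/n}$ we get
\begin{equation}\label{GN}
E(U_k)\ge\|\nabla U_k\|_2^2+\|U_k\|_2^2-\int|U_k|^{2+2/n}.
\end{equation}
So the bounded sequence $(U_k)$ stays away from zero in $L^{2+2/n}$, and Lions' lemma \cite{Lio} provides a nonzero weak limit after translations. We have $\Gamma(U_k-U)\to G-G_a$, and the Brezis--Lieb lemma \cite{BL} gives
$$
c(G)+o(1)=E(U)+E(U_k-U)\ge c(G_a)+c(G-G_a)+o(1)\ge c(G)+o(1).
$$
All claims follow.
\end{proof}

In the scalar case compactness holds whenever $c(t)<t$. Indeed, if $U$ is a minimizer of power $a<t$, then $c(t)\le E(\sqrt{t/a}\,U)<t\bar c(a)$. Together with $c(t)\le t\bar c(t-a)$ this gives $c(t)<c(a)+c(t-a)$. For $n=1$ the functions $\sqrt\sigma u(\sigma x)$ with $\sigma\to0$ show that $c(t)<t$ for all $t>0$. In every dimension, testing with a function of width $(t/\ln t)^{1/(n+2)}$ gives
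\begin{equation}\label{cbar}
\bar c(t)\le C_n\Big(\frac{\ln t}{t}\Big)^{2/(n+2)}\qquad(t\ge3).
\end{equation}

We turn to the high power regime. The next result says that in this regime it is cheap to correct a Gram matrix.

\begin{prop}\label{Pslope}
Let $m_1\ge\dots\ge m_N>0$ and $\gamma:=\min\{\bar c(m_N),\,2\pi^2N^2\bar c(|m|/N)\}$. For every $G'\ge0$ of any size,
\begin{equation}\label{slope}
c(m)\le c(G')+\gamma\,d(m,G').
\end{equation}
\end{prop}

\begin{proof}
Let $\eta=d(m,G')$. Remove the total amount $\min\{\eta,|m|\}$ from the entries of $m$, starting with the last one. The result $m'$ satisfies $T_j(m')=(T_j(m)-\eta)_+\le T_j(G')$, so $c(m')\le c(G')$. By subadditivity, lowering one entry from $m_j$ to $0$ lowers $c$ by at most $c(m_j)$. By concavity, lowering it by $h$ therefore lowers $c$ by at most $h\bar c(m_j)\le h\bar c(m_N)$. Hence $c(m)\le c(m')+\eta\bar c(m_N)$.

For the second bound put $a=\bar c(|m|/N)$, so that $c(m)\le\sum_jc(m_j)\le a|m|$. If $\eta\ge|m|/2$ or $c(G')\ge c(m)$, there is nothing to prove. Otherwise let $W$ be any potential with $J(G',W)<c(m)$. Since $\tr G'\ge|m|/2$, we have $\mu_1(W)\le2a$. Lemma \ref{LB} in Appendix B gives $\mu_N(W)\le2\pi^2N^2a$. As $T_j(m)=0$ for $j>N$,
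$$
c(m)\le J(m,W)\le J(G',W)+\mu_N(W)\eta.
$$
Taking the infimum over $W$ finishes the proof.
\end{proof}

\begin{prop}\label{Phigh}
If $\gamma\le\frac18$ and $m_1\gamma^{2+n/2}\le\frac1{4000}$, then compactness holds for $m$.
\end{prop}

\begin{proof}
Let $G=\diag(m)$. By \eqref{slope} we have $c(G)\le\gamma\tr G<\tr G$, so Proposition \ref{Psplit} yields a minimizer $U_a\ne0$ with Gram matrix $G_a$. Assume that $G':=G-G_a\neq0$. Then $c(G')=c(G)-c(G_a)\le\gamma\tr G'$ by \eqref{slope}, and Proposition \ref{Psplit} applies once more. We obtain a second minimizer $U_b\ne0$ with Gram matrix $G_b$, and a matrix $G_c\ge0$, such that
\begin{equation}\label{three}
G=G_a+G_b+G_c,\qquad c(G)=c(G_a)+c(G_b)+c(G_c).
\end{equation}

\emph{1st step: Pointwise bounds.} After a unitary transformation and the removal of zero components, Proposition \ref{Pstruct} applies to $U_a$. Its largest power is at most $m_1$, because $G_a\le G$. Let $m_*$ and $\mu_*$ be its last power and its last eigenvalue. Dropping the last component gives a matrix $G_a'$ with $\|G_a-G_a'\|_1=m_*$ and $c(G_a')\le c(G_a)-\mu_*m_*$. By \eqref{slope} and \eqref{three},
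$$
c(G)\le c(G_a'+G_b+G_c)+\gamma m_*\le c(G)-(\mu_*-\gamma)m_*,
$$
so $\mu_*\le\gamma$. The same holds for $U_b$. Using $\Delta|U|\ge U\cdot\Delta U/|U|$ for real $U$, we see that both $w=w_a:=|U_a|$ and $w=w_b:=|U_b|$ satisfy
\begin{equation}\label{sub}
\Delta w\ge\Big(\frac1{1+w^2}-\gamma\Big)w,\qquad w\le L:=(m_1\gamma^{n/2})^{1/2},\qquad w=O(e^{-|x|/2}).
\end{equation}

\emph{2nd step: A weighted estimate.} Let $\omega(x)=e^{\pm x_1/3}$. Testing \eqref{sub} with $\omega$ gives
$$
\frac12\int_{\{w\le1\}}w\omega\le\int\frac{w\omega}{1+w^2}\le\Big(\frac19+\gamma\Big)\int w\omega\le\frac14\int w\omega.
$$
Hence $\int w\omega\le2\int_{\{w>1\}}w\omega$. Lemma \ref{LA} in Appendix A, with $A=\{w>1\}$ and $D=3\ln4$, gives
$$
\int_{\{w>1\}}w\omega\le\sqrt{2\gamma}\,LD\int_{\{w>1\}}\omega+\frac14\int w\omega.
$$
Combining the two inequalities we obtain
\begin{equation}\label{weight}
0<\int w\omega\le K\int_{\{w>1\}}\omega,\qquad K^2:=32\gamma L^2D^2<554\,\gamma L^2.
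\end{equation}

\emph{3rd step: Averaging over the relative position.} For $z\in\R^n$ let $U^z:=(U_a(\cdot-z),U_b)$, a function with $2N$ components. Then $E(U^z)=c(G_a)+c(G_b)-g(z)$, where
\begin{align*}
g(z)&=\int\ln\Big(1+\frac{w_a(x-z)^2w_b(x)^2}{1+w_a(x-z)^2+w_b(x)^2}\Big)dx\\
&\ge\ln\tfrac43\cdot\big|\{w_a(\cdot-z)>1\}\cap\{w_b>1\}\big|.
\end{align*}
The matrix $\Gamma(U^z)$ differs from $G_a\oplus G_b$ by at most $2\int w_a(x-z)w_b(x)\,dx$ in trace norm. By \eqref{dprop}, the same number bounds $d(G,\Gamma(U^z)\oplus G_c)$. Thus \eqref{slope} yields
$$
c(G)\le E(U^z)+c(G_c)+2\gamma\int w_a(x-z)w_b(x)\,dx.
$$
In view of \eqref{three}, this means
\begin{equation}\label{gain}
g(z)\le2\gamma\int w_a(x-z)w_b(x)\,dx\qquad\text{for all }z\in\R^n.
\end{equation}
Multiply by $e^{z_1/3}$ and integrate over $z$. Both sides factorize, and we get
$$
\ln\tfrac43\int_{\{w_a>1\}}e^{-x_1/3}\int_{\{w_b>1\}}e^{x_1/3}\le2\gamma\int w_ae^{-x_1/3}\int w_be^{x_1/3}.
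$$
Now \eqref{weight} implies $\ln\frac43\le2\gamma K^2<1108\,m_1\gamma^{2+n/2}\le0.277$, which is false. Hence $G_a=G$, and Proposition \ref{Psplit} gives the claim.
\end{proof}

For two components a single inequality suffices.

\begin{prop}\label{Ptwo}
If $c(m_1,m_2)<c(m_1)+c(m_2)$, then compactness holds for $(m_1,m_2)$.
\end{prop}

\begin{proof}
Let $G=\diag(m_1,m_2)$ with $m_1\ge m_2$. Then $c(G)<\tr G$. By Proposition \ref{Psplit} it suffices to show that the concave function
$$
\chi(Y):=c(G^{1/2}YG^{1/2})+c(G^{1/2}(I-Y)G^{1/2})-c(G)
$$
is positive for $0\le Y\le I$, $Y\notin\{0,I\}$. We have $\chi(0)=\chi(I)=0$. If $P$ is a projection of rank one, then $t:=\tr(GP)\in[m_2,m_1]$, and by concavity
$$
\chi(P)=c(t)+c(m_1+m_2-t)-c(G)\ge c(m_1)+c(m_2)-c(G)>0.
$$
Every $Y\notin\{0,I\}$ is a convex combination of $0,I,P,I-P$ for some such $P$, with a positive weight on $P$ or on $I-P$.
\end{proof}

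Now let $n=1$ and let $Q>0$ be a scalar minimizer of power $t$. It solves $-Q''+\kappa^2Q=VQ$ with $V=Q^2/(1+Q^2)$ and some $\kappa>0$. After a translation it is even, and it is then determined by $\kappa$. With $F(\rho)=\rho-\ln(1+\rho)$, the function $y=-Q'/Q$ satisfies
$$
y^2=\kappa^2-F(Q^2)/Q^2,\qquad y'=y^2-\kappa^2+V.
$$
In particular $Q(x)e^{\kappa|x|}$ increases to a finite limit $q$ as $|x|\to\infty$. For $B=\partial_x+y$ we have the Darboux factorization
\begin{equation}\label{Darb}
B^*B=-\partial_x^2+\kappa^2-V,\qquad BB^*=-\partial_x^2+\kappa^2-\tilde V,
\end{equation}
where
$$
\tilde V:=V-2y'=\frac{2F(Q^2)}{Q^2}-F'(Q^2)>0.
$$
The positivity comes from the strict concavity of $F'$, and this is where saturation enters. Integrating, we find
\begin{equation}\label{mass}
t>\int V=4\kappa+\int\tilde V>4\kappa.
\end{equation}

\begin{prop}\label{Pline}
If $n=1$, then $c(m_1,m_2)<c(m_1)+c(m_2)$ for all $m_1,m_2>0$.
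\end{prop}

\begin{proof}
Let $Q_1,Q_2$ be even positive minimizers for the two powers. We label them so that their decay rates satisfy $\kappa_1\ge\kappa_2$.

\medskip

\emph{The case $\kappa_1=\kappa_2=\kappa$.} Then $Q_1=Q_2=Q$ and $m_1=m_2=t$. As in \cite{GLN} we use two distant copies $Q$ and $Q_z=Q(\cdot-z)$, $z\to+\infty$. Put
$$
W=\frac1{1+Q^2+Q_z^2},\quad a=\skp{Q}{H_WQ},\quad b=\skp Q{H_WQ_z},\quad S=\skp Q{Q_z}.
$$
Testing with the orthogonal functions $Q\pm Q_z$ gives
$$
c(t,t)\le t\Big(\frac{a+b}{t+S}+\frac{a-b}{t-S}\Big)+\int\Phi(W)=E(Q,Q_z)+\frac{2S(aS-bt)}{t^2-S^2}.
$$
Since $W\le W_Q$ and $0\le W_{Q_z}-W\le V$, we have $a\le(1-\kappa^2)t$ and $b\ge(1-\kappa^2)S-\int VQQ_z$. Using $Q_z\le qe^{\kappa(x-z)}$ and $\int VQe^{\kappa x}=\int(-Q''+\kappa^2Q)e^{\kappa x}=2\kappa q$, we obtain
$$
aS-bt\le2\kappa tq^2e^{-\kappa z},\qquad 0<S\le q^2(z+\kappa^{-1})e^{-\kappa z}.
$$
On the other hand, restricting the integral to $\sqrt z<x<z-\sqrt z$ shows that
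$$
2c(t)-E(Q,Q_z)=\int\ln\Big(1+\frac{Q^2Q_z^2}{1+Q^2+Q_z^2}\Big)\ge(1-o(1))q^4ze^{-2\kappa z}.
$$
Therefore $c(t,t)\le2c(t)-(1-4\kappa/t-o(1))q^4ze^{-2\kappa z}$, and \eqref{mass} gives the claim.

\medskip

\emph{The case $\kappa_1>\kappa_2=:\kappa$.} Let $W=\min\{W_{Q_1},W_{Q_2}(\cdot-z)\}$. Then
$$
\mu_1(W)\le1-\kappa_1^2,\qquad \int\Phi(W)<\int\Phi(W_{Q_1})+\int\Phi(W_{Q_2}).
$$
We have $c(m_1,m_2)\le m_1\mu_1(W)+m_2\mu_2(W)+\int\Phi(W)$ whichever power is larger. So it suffices to prove $\mu_2(W)\le1-\kappa^2$ for large $z$. For this we construct two nonzero functions, supported on intervals with disjoint interiors, on which the form $\mathfrak q(\chi)=\int\chi'^2+(W-1+\kappa^2)\chi^2$ is nonpositive.

Let $V,y,B,\tilde V$ belong to $Q_1$. Let $\psi$ solve $-\psi''+\kappa^2\psi=V\psi$ with $\psi\sim e^{\kappa x}$ at $-\infty$. Then $|\psi|+|\psi'|\le Ce^{\kappa x}$ on $\R$. The function $\varphi:=-B\psi$ satisfies $(Q_1\varphi)'=(\kappa_1^2-\kappa^2)Q_1\psi$, and $Q_1\varphi\to0$ at $\pm\infty$. Hence $\psi$ has a first zero $x_*$. Our first test function is $\psi1_{(-\infty,x_*)}$. If $\psi$ has a second zero, we take $\psi$ between these two zeros as the other test function.

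Otherwise $\psi$ changes sign exactly once, and so $\varphi>0$. By \eqref{Darb} we have $-\varphi''+\kappa^2\varphi=\tilde V\varphi$. The function
$$
Z:=e^{\kappa x}(\kappa\varphi-\varphi')=e^{\kappa x}\big[(y-\kappa)(\psi'-\kappa\psi)-(\kappa_1^2-y^2)\psi\big]
$$
vanishes at $-\infty$ and satisfies $Z'=e^{\kappa x}\tilde V\varphi>0$. As $x\to+\infty$ we have $y\to\kappa_1>\kappa$ and $e^{\kappa x}(\kappa_1^2-y^2)\psi=O(e^{2(\kappa-\kappa_1)x})$. Thus $\psi'-\kappa\psi>0$ at some point $x_0>x_*$. Since $\psi(x_0)<0$, this means $\psi'(x_0)/\psi(x_0)<\kappa$.

Let $\chi$ vanish on $(-\infty,x_*]$, equal $\psi$ on $[x_*,x_0]$, and continue as a multiple of $Q_2(\cdot-z)$ on $[x_0,\infty)$. Integration by parts gives
$$
\mathfrak q(\chi)\le\psi(x_0)^2\Big(\frac{\psi'(x_0)}{\psi(x_0)}-\frac{Q_2'(x_0-z)}{Q_2(x_0-z)}\Big).
$$
The last quotient tends to $\kappa$ as $z\to\infty$, so $\mathfrak q(\chi)<0$ for large $z$.
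\end{proof}

\noindent\emph{Proof of Theorem \ref{T1}:} In case (a) compactness holds by Propositions \ref{Ptwo} and \ref{Pline}. In cases (b) and (c), estimate \eqref{cbar} shows that $\gamma$ is small and that $m_1\gamma^{2+n/2}$ is at most
$$
C_{n,N}|m|^{-\frac2{n+2}}(\ln|m|)^{\frac{n+4}{n+2}}\qquad\text{and}\qquad C_nm_N^{-\frac1{n+2}}(\ln m_N)^{\frac{n+4}{n+2}},
$$
respectively. So Proposition \ref{Phigh} applies if $M_{n,N}$ and $M_n$ are large.

Stability follows by the argument of Cazenave and Lions \cite{CL}. If the initial values of solutions $\Psi_k$ approach $\cG(m)$, then by the conservation laws $\Psi_k(t_k)$ is a minimizing sequence for any times $t_k$. Its distance from $\cG(m)$ therefore tends to zero. Part (ii) is Proposition \ref{Pstruct} together with Sturm's oscillation theorem. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

Distinct orbits have positive distance in $H^1$, and solutions are continuous in time. Hence, if $\cG(m)$ is stable and consists of finitely many orbits, each of them is stable. It remains to prove the statements about the structure of $\cG(m)$.

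Positive scalar minimizers are radial and strictly decreasing after a translation \cite{GNN}. They are also nondegenerate. This is contained in \cite{BS}, see \cite[Proposition 2]{Man}, but for minimizers the classical argument is short.

\begin{prop}\label{Pnd}
Let $Q$ be a positive radial scalar minimizer, $W=W_Q$ and $\mu=\mu_1(W)$. The kernel of $\mathcal L:=-\Delta+W-2W(1-W)-\mu$ is spanned by $\partial_1Q,\dots,\partial_nQ$.
\end{prop}

\begin{proof}
Since $Q'<0$, the functions $\partial_iQ$ are the ground states of $\mathcal L$ in angular momentum one, and $\mathcal L$ is positive in higher angular momenta. We have
$$
\mathcal LQ=-2W(1-W)Q,\qquad \mathcal L(x\cdot\nabla Q)=2(\mu-W)Q,
$$
and $\mathcal L\ge0$ on $Q^\perp$ by minimality. So a radial element $\chi\neq0$ of the kernel is a second radial eigenfunction, and it changes sign exactly once. It is orthogonal to
$$
W(1-W)Q\Big(\frac\mu W-\frac{1-\mu}{1-W}-a\Big)\qquad\text{for every }a\in\R.
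$$
The bracket is strictly decreasing in $|x|$. Choosing $a$ so that it vanishes at the zero of $\chi$ gives a contradiction.
\end{proof}

Let $\mathcal K$ be the set of positive radial minimizers of power $m_1$. We prove part (i) under the following condition.
\begin{itemize}
\item[(H)] We have $c(m_1)<m_1$. For every $Q\in\mathcal K$ we have $\mu_2(W_Q)<1$, and the corresponding eigenspace has an orthonormal basis of the form $\phi_i=\phi(|x|)x_i/|x|$, $i=1,\dots,n$.
\end{itemize}
For $n\ge2$ and large $m_1$, this is Lemma \ref{LC} in Appendix C. For $n=1$ it always holds. Indeed, since $\tilde V>0$, the operator $-\partial_x^2-\tilde V$ has a negative eigenvalue with an even eigenfunction. By \eqref{Darb}, $B^*$ maps it to an odd eigenfunction of $-\partial_x^2-V$ with the same eigenvalue.

\medskip

\noindent\emph{Proof of Theorem \ref{T2} (i):} We work with real functions in the Banach algebra $X=W^{2,2}\cap W^{2,p}$, where $p>\max\{n,2\}$. By scalar compactness and elliptic regularity, $\mathcal K$ is compact in $X$.

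\emph{1st step: The limit $m_2\to0$.} For $Q\in\mathcal K$ we have $c(m_1,m_2)\le c(m_1)+m_2\mu_2(W_Q)$. From \eqref{GN} and the Gagliardo--Nirenberg inequality we get $c(t)\ge t-Ct^{1+2/n}$. Hence Proposition \ref{Ptwo} applies for small $m_2$, and $\cG(m)$ is nonempty and stable.

Let $(u_k,\sqrt{b_k}\zeta_k)$ be real minimizers as in Proposition \ref{Pstruct}, with $\|\zeta_k\|_2=1$ and $m_2=b_k\to0$. Then $u_k$ is minimizing for $m_1$. The functions $u_k,\zeta_k$ are bounded in $L^\infty$ by the heat kernel estimate, and hence in $X$. After translations a subsequence of $u_k$ converges to some $Q\in\mathcal K$, first in $H^1$ and then, by the equation, in $X$. The potentials converge uniformly to $W_Q$, so $\zeta_k$ approaches the eigenspace in (H). After a further small translation and an orthogonal change of variables,
$$
(u_k,\zeta_k)\to(Q,\phi_1)\text{ in }X^2,\qquad\skp{u_k}{\partial_iQ}=0\ \ (i\ge1),\qquad\skp{\zeta_k}{\phi_i}=0\ \ (i\ge2).
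$$

\emph{2nd step: Symmetry.} With $W=1/(1+u^2+b\zeta^2)$, consider the system
\begin{align*}
(H_W-\mu)u&=\sum_{i\ge1}\alpha_i\partial_iQ,&&\skp u{\partial_iQ}=0\ \ (i\ge1),\\
(H_W-\nu)\zeta&=\sum_{i\ge2}\beta_i\phi_i,&&\skp\zeta{\phi_i}=0\ \ (i\ge2),\quad\|\zeta\|_2^2=1.
\end{align*}
The unknowns are $(u,\alpha,\zeta,\nu,\beta)$ and the parameters are $(\mu,b)$. The equations define a real analytic map with values in $(L^2\cap L^p)^2\times\R^{2n}$. For $(\mu,b)=(\mu_1(W_Q),0)$ there is the solution $(Q,0,\phi_1,\mu_2(W_Q),0)$. The derivative with respect to the unknowns at this point is block triangular, and its diagonal blocks are invertible by Proposition \ref{Pnd} and (H). So there is a locally unique solution, and it is analytic in $(\mu,b)$.

The system is equivariant under $O(n-1)$ acting on $x'$, and under the reflection of $x_1$ combined with $\zeta\mapsto-\zeta$. By uniqueness the solution has these symmetries, which also forces $\alpha=\beta=0$. By the first step, every minimizer with small $m_2$ lies in the orbit of a solution $(u,\sqrt b\,\zeta)$ from one of these families. Its second component is odd in $x_1$ and, by Courant's theorem, has exactly two nodal domains. Hence it is a dipole, up to the sign of $\zeta$.

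\emph{3rd step: Finiteness.} Put $P(\mu,b)=\|u(\mu,b)\|_2^2$. For $b=0$ the function $u(\mu,0)$ is a radial solution of the scalar equation, and $\partial_\mu E(u(\mu,0))=\mu\,\partial_\mu P(\mu,0)$. If $P(\cdot,0)$ is constant, the curve $u(\cdot,0)$ therefore lies in $\mathcal K$. Conversely, if $Q$ is an accumulation point of $\mathcal K$, then $P(\cdot,0)$ is constant by analyticity. So every accumulation point of $\mathcal K$ is interior to an arc of accumulation points parametrized by $\mu$. The accumulation points form a compact set, on which $\mu$ would attain a maximum. Hence there are none.

Thus $\mathcal K$ is finite, and for each $Q\in\mathcal K$ some derivative $\partial_\mu^lP$, $l\ge1$, is nonzero near $(\mu_1(W_Q),0)$. By Rolle's theorem, the equation $P(\mu,m_2)=m_1$ has at most $l$ solutions near $\mu_1(W_Q)$ when $m_2$ is small. \qed

\medskip

\noindent\emph{Proof of Theorem \ref{T2} (ii):} The concave function $c(m_1,m_2)$ is differentiable almost everywhere. Let $m_1>m_2$ be a point of differentiability. For $U\in\cG(m)$, the affine function $J(\cdot,W_U)$ touches $c$ from above at $m$, so $(\mu_1(W_U),\mu_2(W_U))=\nabla c(m)$. Hence all real minimizers solve \eqref{stat} with the same frequencies $\lambda_j=\kappa_j^2$. Every orbit meets the set
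$$
\cS:=\{U\in\cG(m):U\text{ real},\ u_1>0,\ u_2(0)=0,\ u_2'(0)<0\},
$$
which is compact in $H^2$ by Theorem \ref{T1}. We show that $\cS$ has no accumulation point.

Suppose that $U$ is one. System \eqref{stat} defines an analytic Fredholm map $\mathcal F$ from $\{U\in H^2(\R;\R^2):u_2(0)=0\}$ to $L^2$. The solutions of the linearized system which decay at $-\infty$ form a two-dimensional space. It contains $U'$, and $u_2'(0)\neq0$. So $\ker\mathcal F'(U)$ has dimension at most one, and exactly one because $U$ is not an isolated zero. By the Lyapunov--Schmidt reduction, all zeros of $\mathcal F$ near $U$ lie on an injective analytic arc $(U_r)_{|r|<r_0}$ with $U_0=U$. The analytic functions $\mathcal F(U_r)$, $\Gamma(U_r)-\diag(m)$ and $E(U_r)-c(m)$ vanish along a sequence $r\to0$, and hence identically. So every accumulation point of $\cS$ is interior to an arc in $\cS$.

Now put $V=1-W_U$. The decay estimates of Proposition \ref{Pstruct} are uniform on $\cS$, so the numbers
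$$
a_j:=\lim_{x\to-\infty}e^{-\kappa_jx}u_j(x)=\frac1{2\kappa_j}\int e^{-\kappa_jx}Vu_j\,dx
$$
depend continuously on $U\in\cS$. The Volterra system
$$
u_j(x)=a_je^{\kappa_jx}-\int_{-\infty}^x\frac{\sinh(\kappa_j(x-\xi))}{\kappa_j}V(\xi)u_j(\xi)\,d\xi
$$
is a contraction near $-\infty$ in the norm $\sum_j\sup e^{-\kappa_jx}|u_j|$. Hence $(a_1,a_2)$ determines $U$, and $a_1,a_2>0$. The number $\sigma=\kappa_2\ln a_1-\kappa_1\ln a_2$ then determines $U$ up to translation. So $\sigma$ is continuous and injective on $\cS$, and thus strictly monotone along every arc. It cannot attain a maximum on the compact set of accumulation points, which must therefore be empty. \qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{C1}}\label{S4}

The function $\tau^{-1/2}U_M(R\,\cdot)$ has Gram matrix $\Theta=\diag(\theta)$. Under this constraint it minimizes the first of the functionals
$$
E_\tau(U):=\int|\nabla U|^2+\frac{\ln(1+\tau|U|^2)}{\ln\tau},\qquad E_\infty(U):=\int|\nabla U|^2+|\{U\ne0\}|.
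$$
Let $c_\infty(G)$ be the infimum of $E_\infty$ subject to $\Gamma(U)=G$. As in Proposition \ref{Pdual},
$$
c_\infty(G)=\inf_\Omega\Big(\sum_jg_j\Lambda_j(\Omega)+|\Omega|\Big).
$$
Consequently $c_\infty$ is concave, satisfies Proposition \ref{Pdual} (iii), and $c_\infty(G)\le c_\infty(G')$ if $d(G,G')=0$. The first half of the proof of Proposition \ref{Pslope} uses only these properties. So with $\gamma_\infty=c_\infty(\theta_N)/\theta_N$ we have
\begin{equation}\label{slopeinf}
c_\infty(\Theta)\le c_\infty(G')+\gamma_\infty d(\Theta,G').
\end{equation}
By scaling, $c_\infty(G)\to0$ as $G\to0$. As in Proposition \ref{Pstruct}, a minimizer $U$ for $c_\infty(G)$ equals $(\sqrt{g_j}\varphi_j)_j$ up to a unitary matrix. Here the $\varphi_j$ are the lowest eigenfunctions of the optimal set $\Omega=\{U\neq0\}$.

\medskip

\noindent\emph{Proof of Theorem \ref{T3}:}

\emph{1st step: The limit problem does not split.} We claim that there are no $U_a,U_b\neq0$ and $G_c\ge0$ with
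\begin{equation}\label{nosplit}
\Theta=\Gamma(U_a)+\Gamma(U_b)+G_c,\qquad E_\infty(U_a)+E_\infty(U_b)+c_\infty(G_c)\le c_\infty(\Theta).
\end{equation}
Such functions would be minimizers for their Gram matrices. Let $U$ be one of them, $w=|U|$ and $\Omega=\{w>0\}$. Test the eigenvalue equations with $\chi U(\eps^2+w^2)^{-1/2}$, where $0\le\chi\in C_c^\infty(\R^n)$, and let $\eps\to0$. This shows that $-\Delta w\le\gamma'w$ in $\R^n$ for some $\gamma'>0$. In particular $w$ is bounded. By the Faber--Krahn inequality, $\Lambda_1(\Omega\setminus B_r)\to\infty$ as $r\to\infty$, so Agmon's estimate gives $we^{k|x|}\in L^1$ for all $k$. Lemma \ref{LA} with $A=\Omega$ and $D=(\ln2)/k$ yields
$$
\int we^{\pm kx_1}\le\frac Ck\int_\Omega e^{\pm kx_1}\qquad(k>0),
$$
with $C$ independent of $k$. On the other hand, the derivation of \eqref{gain}, now based on \eqref{slopeinf}, gives
$$
|(\Omega_a+z)\cap\Omega_b|\le2\gamma_\infty\int w_a(x-z)w_b(x)\,dx\qquad(z\in\R^n).
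$$
Integrating against $e^{kz_1}$ we obtain $k^2\le2\gamma_\infty C^2$ for all $k$, a contradiction.

\emph{2nd step: Compactness.} Denote the rescaled minimizers by $U_k$, with parameters $\tau_k\to\infty$. Since $E_\tau(U)\le E_\infty(U)+\|U\|_2^2/\ln\tau$, we have $\limsup E_{\tau_k}(U_k)\le c_\infty(\Theta)$. So $(U_k)$ is bounded in $H^1$, and we can use the profile decomposition \cite{HK}. Along a subsequence there are points $z_k^i$ with $|z^i_k-z^j_k|\to\infty$ for $i\ne j$, and weak limits $U^i$ of $U_k(\cdot+z_k^i)$, such that $\sum_i\Gamma(U^i)\le\Theta$ and
$$
\lim_{I\to\infty}\limsup_{k\to\infty}\Big\|U_k-\sum_{i\le I}U^i(\cdot-z_k^i)\Big\|_{2+2/n}=0.
$$
Weak lower semicontinuity and Fatou's lemma, applied on disjoint balls, give $\sum_iE_\infty(U^i)\le\liminf E_{\tau_k}(U_k)$.

The sets $A_k=\{|U_k|^2>\tau_k^{-1/2}\}$ satisfy $|A_k|\le2E_{\tau_k}(U_k)$. Outside $A_k$, the concavity of the logarithm gives $\ln(1+\tau_k|U_k|^2)\ge\frac12\tau_k^{1/2}|U_k|^2\ln\tau_k$. So the $L^2$-norm of $U_k$ outside $A_k$ tends to zero. H\"older's inequality on $A_k$ now shows that $\sum_i\|U^i\|_2^2\ge\tr\Theta$, and hence $\sum_i\Gamma(U^i)=\Theta$. By subadditivity,
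$$
c_\infty(\Theta)\le\sum_ic_\infty(\Gamma(U^i))\le\sum_iE_\infty(U^i)\le c_\infty(\Theta).
$$
Two nonzero profiles would satisfy \eqref{nosplit}. So there is exactly one, say $U_\infty$, and it is a minimizer for $c_\infty(\Theta)$. Both terms of the energy are lower semicontinuous and their sum converges, so $\|\nabla U_k\|_2\to\|\nabla U_\infty\|_2$. Hence the translated sequence converges in $H^1$. \qed

\medskip

\noindent\emph{Proof of Corollary \ref{C1}:} By the first step above, $U_\infty$ is not the sum of two nonzero $H^1$-functions which are different from zero on disjoint sets.

(i) For $n=1$ it follows that $\Omega$ is an interval. In the affine coordinate $\xi\in(0,\pi)$ on $\Omega$, the intensity $|U_\infty|^2$ is a multiple of
$$
\sum_{j=1}^N\sin^2(j\xi)=\frac{2N+1}4-\frac{\sin((2N+1)\xi)}{4\sin\xi}.
$$
This function exceeds $(2N+1)/4$ on $N$ intervals, and each of them lies between intervals on which it is smaller than this value. So every continuous function uniformly close to it has at least $N$ local maxima. The claim follows from Theorems \ref{T1} and \ref{T3} and the embedding $H^1(\R)\subset L^\infty(\R)$.

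(ii) Suppose that $|U_M|$ is radial along a sequence $M\to\infty$. By Proposition \ref{Pstruct} the eigenvalues $\mu_1,\mu_2$ are simple, so $U_M$ is radial. Because of the $L^2$-convergence, the rescaled centres stay bounded, and we may assume that $U_\infty$ is radial. It is then continuous away from the origin, so $\Omega$ is a ball or an annulus up to a null set. Moreover, its second eigenfunction $\varphi_2$ is radial.

As $\varphi_2$ changes sign, it has two critical radii $0\le r_1<r_2$ inside $\Omega$. The function $\partial_1\varphi_2\cdot1_{\{r_1<|x|<r_2\}}$ belongs to $H_0^1(\Omega)$, is orthogonal to $\varphi_1$, and has Rayleigh quotient $\Lambda_2(\Omega)$. It is therefore an eigenfunction which vanishes on an open subset of $\Omega$. This is impossible. \qed

\section{Open problems}\label{S5}

Our results leave the following questions open.

\begin{enumerate}
\item Is the minimizer unique up to symmetries? Outside the range of Theorem \ref{T2} we only know that $\cG(m)$ is stable as a set.
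\item Is every minimizer with $N=2$ a dipole? In the plane, this and uniqueness would prove the stability found numerically in \cite{GPOK,YP} far from the bifurcation point. We do not know the answer even for $n=1$.
\item For $n\ge2$ and $N=2$, what is the exact set of powers with $c(m_1,m_2)<c(m_1)+c(m_2)$? For $n=1$ and $N\ge3$, what happens at low power?
\item For unequal coupling constants $\alpha\ne\beta$ in \cite{MMP,Man}, the off-diagonal entries of $\Gamma$ are not conserved. Do the solitons then become unstable?
\end{enumerate}

\section{Appendix A}

The following estimate is the main tool in the averaging arguments. By reflection it also holds with $x_1$ replaced by $-x_1$.

\begin{lem}\label{LA}
Let $k,\gamma,L,D>0$. Let $0\le w\le L$ satisfy $-\Delta w\le\gamma w$ in the sense of distributions, and let $we^{kx_1}\in L^1(\R^n)$. Then for every measurable set $A$,
$$
\int_Awe^{kx_1}\le\sqrt{2\gamma}\,LD\int_Ae^{kx_1}+e^{-kD}\int_{\R^n}we^{kx_1}.
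$$
\end{lem}

\begin{proof}
By mollification we may assume that $w$ is smooth. For $a\in\R$, let $h_a\ge0$ be the Poisson extension of $w(a,\cdot)$ to the half-space $\{x_1<a\}$. For $n=1$ this is the constant $w(a)$. Put $\xi=a-x_1$ and $\ell=\sqrt{2/\gamma}$. The function
$$
w-h_a-\gamma L\big(\ell\xi-\tfrac12\xi^2\big)
$$
is bounded and subharmonic in the strip $0<\xi<\ell$, and nonpositive on its boundary. Hence it is nonpositive in the strip, and so $w\le h_a+\sqrt{2\gamma}\,L\xi$ there. This inequality is trivial for $\xi\ge\ell$. Choosing $a=x_1+D$ gives
$$
w(x)\le\sqrt{2\gamma}\,LD+h_{x_1+D}(x)\qquad\text{for all }x\in\R^n.
$$
The Poisson kernel has integral one, so $\int h_{x_1+D}(x)e^{kx_1}dx=e^{-kD}\int we^{kx_1}$. Multiplying by $e^{kx_1}$ and integrating over $A$ proves the claim.
\end{proof}

\section{Appendix B}

Next we prove a crude inequality of Payne--P\'olya--Weinberger type, which was used in Proposition \ref{Pslope}.

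\begin{lem}\label{LB}
Every potential satisfies $\mu_N(W)\le\pi^2N^2\mu_1(W)$.
\end{lem}

\begin{proof}
We may assume $\mu_1=\mu_1(W)<1$. Let $\varphi>0$ be the normalized first eigenfunction and $p(x_1)=\int\varphi^2\,dx'$. Then $2p\le\int|p'|\le2\|\nabla\varphi\|_2\le2\sqrt{\mu_1}$. The function $\xi(x)=\int_{-\infty}^{x_1}p$ maps the measure $\varphi^2dx$ to the Lebesgue measure on $(0,1)$. For $h$ in the span of $\cos(j\pi\xi)$, $0\le j<N$, we obtain
$$
\skp{h(\xi)\varphi}{(H_W-\mu_1)h(\xi)\varphi}=\int h'(\xi)^2p^2\varphi^2\le\mu_1\int_0^1h'^2\le\mu_1\pi^2(N-1)^2\|h(\xi)\varphi\|_2^2.
$$
The min-max principle gives the claim.
\end{proof}

\section{Appendix C}

Finally we verify the spectral condition used in section \ref{S3}.

\begin{lem}\label{LC}
If $n\ge2$ and $m_1$ is large, then (H) holds.
\end{lem}

\begin{proof}
By \eqref{cbar} we have $c(m_1)<m_1$. Let $Q\in\mathcal K$ and $W=W_Q$. Then $\mu:=\mu_1(W)\le\bar c(m_1)\to0$ as $m_1\to\infty$. The radial equation shows that $Q'^2+\mu Q^2-\ln(1+Q^2)$ decreases to $0$, so it is nonnegative. Put $K=(\ln(1/\mu))^{1/4}$. For small $\mu$ we have $\ln(1+q^2)\ge2\mu q^2$ on $[0,K\mu^{-1/2}]$. Therefore
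$$
Q'^2\ge\tfrac12\ln(1+Q^2)\qquad\text{wherever }Q\le K\mu^{-1/2}.
$$
In particular $Q(0)>K\mu^{-1/2}$. The radii defined by $Q(r_1)=K\mu^{-1/2}$ and $Q(r_2)=1$ satisfy
$$
0<r_2-r_1\le\int_1^{K\mu^{-1/2}}\frac{\sqrt2\,dq}{\sqrt{\ln(1+q^2)}}=o(\mu^{-1/2}).
$$
We have $W\le\mu/K^2$ on $B_{r_1}$ and $W\ge\frac12$ outside $B_{r_2}$.

The first bound gives $\mu\le\Lambda_1(B_1)r_1^{-2}+\mu/K^2$, so $r_1=O(\mu^{-1/2})$. The second bound forces $r_2\to\infty$. In each angular momentum sector, the eigenvalues of $-\Delta+\frac12r_2^21_{\{|x|>1\}}$ then converge to the Dirichlet eigenvalues of the unit ball. Hence $\mu r_2^2\ge\Lambda_1(B_1)-o(1)$, and $r_1/r_2\to1$.

Let $j_{\nu,l}$ denote the $l$-th positive zero of the Bessel function $J_\nu$. By the above, the lowest eigenvalue of $H_W$ with angular momentum one is at most $(j_{n/2,1}^2+o(1))r_2^{-2}$, which is less than $1$. The second radial min-max value is at least $(j_{n/2-1,2}^2-o(1))r_2^{-2}$. Since $j_{n/2,1}<j_{n/2-1,2}$ by interlacing, and higher angular momenta have larger eigenvalues, the claim follows.
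\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Bates, P.W., Shi, J.: {\it Existence and instability of spike layer solutions to singular perturbation problems}, J. Funct. Anal. 196 (2002), 211--264.

\bibitem{BL} Brezis, H., Lieb, E.H.: {\it A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{Caz} Cazenave, T.: {\it Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{CL} Cazenave, T., Lions, P.-L.: {\it Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{CGLW} Chen, B., Guo, Y., Luo, Y., Wei, J.: {\it Cubic nonlinear Schr\"odinger systems and orthonormal fermionic ground states in $\R$}, arXiv:2610.17941.

\bibitem{FGL} Frank, R.L., Gontier, D., Lewin, M.: {\it The nonlinear Schr\"odinger equation for orthonormal functions II: Application to Lieb--Thirring inequalities}, Comm. Math. Phys. 384 (2021), 1783--1828.

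\bibitem{GPOK} Garc\'ia-Ripoll, J.J., P\'erez-Garc\'ia, V.M., Ostrovskaya, E.A., Kivshar, Y.S.: {\it Dipole-mode vector solitons}, Phys. Rev. Lett. 85 (2000), 82--85.

\bibitem{GNN} Gidas, B., Ni, W.M., Nirenberg, L.: {\it Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7a (1981), 369--402.

\bibitem{GLN} Gontier, D., Lewin, M., Nazar, F.Q.: {\it The nonlinear Schr\"odinger equation for orthonormal functions: Existence of ground states}, Arch. Ration. Mech. Anal. 240 (2021), 1203--1254.

\bibitem{HK} Hmidi, T., Keraani, S.: {\it Blowup theory for the critical nonlinear Schr\"odinger equations revisited}, Int. Math. Res. Not. 2005, no. 46, 2815--2828.

\bibitem{KL} Kriventsov, D., Lin, F.: {\it Regularity for shape optimizers: the nondegenerate case}, Comm. Pure Appl. Math. 71 (2018), 1535--1596.

\bibitem{Kro} Krolikowski, W., et al.: {\it Observation of dipole-mode vector solitons}, Phys. Rev. Lett. 85 (2000), 1424--1427.

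\bibitem{LPS} Ling, L., Pelinovsky, D.E., Su, H.: {\it Stability analysis of breathers for coupled nonlinear Schr\"odinger equations}, arXiv:2411.08787.

\bibitem{LS} Ling, L., Su, H.: {\it Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations}, arXiv:2510.12129.

\bibitem{Lio} Lions, P.-L.: {\it The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{MMP} Maia, L.A., Montefusco, E., Pellacci, B.: {\it Weakly coupled nonlinear Schr\"odinger systems: the saturation effect}, Calc. Var. Partial Differential Equations 46 (2013), 325--351.

\bibitem{Man} Mandel, R.: {\it Minimal energy solutions and infinitely many bifurcating branches for a class of saturated nonlinear Schr\"odinger systems}, arXiv:1503.08974.

\bibitem{MTV} Mazzoleni, D., Terracini, S., Velichkov, B.: {\it Regularity of the optimal sets for some spectral functionals}, Geom. Funct. Anal. 27 (2017), 373--426.

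\bibitem{MSC} Mitchell, M., Segev, M., Christodoulides, D.N.: {\it Observation of multihump multimode solitons}, Phys. Rev. Lett. 80 (1998), 4657--4660.

\bibitem{OKSF} Ostrovskaya, E.A., Kivshar, Y.S., Skryabin, D.V., Firth, W.J.: {\it Stability of multihump optical solitons}, Phys. Rev. Lett. 83 (1999), 296--299.

\bibitem{PY} Pelinovsky, D.E., Yang, J.: {\it Instabilities of multihump vector solitons in coupled nonlinear Schr\"odinger equations}, Stud. Appl. Math. 115 (2005), 109--137.

\bibitem{YP} Yang, J., Pelinovsky, D.E.: {\it Stable vortex and dipole vector solitons in a saturable nonlinear medium}, Phys. Rev. E 67 (2003), 016608.

\end{thebibliography}

\end{document}
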